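\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\twr}{twr}

\begin{document}

\title{Sharp bounds in the Erd\H{o}s--Hajnal hypergraph Ramsey problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r_k(s,t;n)$ be the least $N$ such that every $N$-vertex $k$-graph has either $s$ vertices spanning at least $t$ edges or an independent set of size $n$. We show that, for all fixed $3\le t\le k-2$,
\[
r_k(k+1,t;n)=\twr_{t-1}\bigl(\Theta(n^{k-t+1}\log n)\bigr).
\]
When $t\ge4$ and $k-t$ is odd, this doubles the power of $n$ in the best known lower bound and closes the gap left by Mubayi and Suk and by Mulrenin and Pohoata. We also find the order of growth at the polynomial-to-exponential transition $t=g_k(s)+1$ of Erd\H{o}s and Hajnal:
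\[
r_k(s,g_k(s)+1;n)=2^{\Theta(n\log n)}\qquad\text{for all }k\ge4\text{ and }s\ge(k-1)^2 .
\]
The lower bound holds for all $s>k\ge4$ and improves that of Mubayi and Razborov. The proofs use robust palettes, hypergraph containers, and a monotone stepping-up construction supplemented by a parity rule.
\end{abstract}

\section{Introduction}

A hypergraph in which every small vertex set spans few edges must contain a large independent set. In 1972, Erd\H{o}s and Hajnal~\cite{EH} proposed to study how the size of this independent set falls as the local restriction is relaxed one edge at a time.

A $k$-graph is a $k$-uniform hypergraph. For $s>k\ge3$ and $2\le t\le\binom sk$, let $r_k(s,t;n)$ be the least $N$ such that every $N$-vertex $k$-graph contains either $s$ vertices spanning at least $t$ edges or an independent set of size $n$. The choice $t=\binom sk$ gives the usual off-diagonal Ramsey number. We keep $k,s,t$ fixed and let $n$ grow, and we write $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. Erd\H{o}s and Hajnal predicted that, as $t$ increases, $r_k(s,t;n)$ passes from polynomial to exponential growth and then through towers of increasing height. Two parts of this picture have received most of the attention.

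The first is the initial transition. Put $g_k(s)=0$ for $s<k$, and otherwise
\begin{equation}\label{eq:g}
g_k(s)=\max\Bigl\{s_1\cdots s_k+\sum_{i=1}^k g_k(s_i):\ s_1+\dots+s_k=s,\ s_i\ge1\Bigr\}.
\end{equation}
Erd\H{o}s and Hajnal showed that $r_k(s,g_k(s);n)=n^{O(1)}$, and conjectured that $r_k(s,g_k(s)+1;n)$ is exponential in a power of $n$. Erd\H{o}s later offered \$500 for this problem. Conlon, Fox and Sudakov~\cite{CFS} proved the conjecture for $k=3$ and infinitely many $s$. Mubayi and Razborov~\cite{MR} proved it for all $s>k\ge4$, with the bound $2^{\Omega(n)}$, and Ascoli, He and Yu~\cite{AHY} completed the case $k=3$, with the bound $2^{\Omega(n^{2/3})}$. These results locate the jump but do not determine its size.

The second is the case $s=k+1$. Mubayi and Suk~\cite{MS20} proved that
\begin{equation}\label{eq:upper}
r_k(k+1,t;n)\le\twr_{t-1}\bigl(O(n^{k-t+1}\log n)\bigr),
\end{equation}
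and gave lower bounds of the same tower height for $3\le t\le k-2$. Fox and He~\cite{FH} showed that \eqref{eq:upper} is sharp for $k=t=3$. Recently, Mulrenin and Pohoata~\cite{MP} showed that it is sharp for $t=3$ and every $k$; see also Bai, Hu, Liu and Wang~\cite{BHLW}. For $4\le t\le k-2$, Mulrenin and Pohoata combined this with the constructions of~\cite{MS20} to obtain
\[
r_k(k+1,t;n)\ge
\begin{cases}
\twr_{t-1}\bigl(c\,n^{k-t+1}\log n\bigr)&\text{if $k-t$ is even},\\[2pt]
\twr_{t-1}\bigl(c\,n^{(k-t+1)/2}\log n\bigr)&\text{if $k-t$ is odd}.
\end{cases}
\]
The square-root loss in the second line goes back to~\cite{MS20}, and it leaves the following question open.

\begin{problem}\label{pbm}
Let $4\le t\le k-2$ with $k-t$ odd. What is the correct power of $n$ at the top of the tower for $r_k(k+1,t;n)$? In particular, is \eqref{eq:upper} sharp?
\end{problem}

We approach both questions by the method that Lin and Niu~\cite{LN} developed for hypergraph Erd\H{o}s--Rogers functions. They color pairs at random from a robust palette of growing size, count the bad colorings with containers, and then apply a monotone stepping-up construction. Our first result gives the size of the first jump.

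\begin{theorem}\label{thm:transition}
For all fixed $s>k\ge4$,
\[
r_k(s,g_k(s)+1;n)\ge 2^{\Omega(n\log n)}.
\]
If moreover $s\ge(k-1)^2$, then
\[
r_k(s,g_k(s)+1;n)=2^{\Theta(n\log n)}.
\]
\end{theorem}

Some lower bound on $s$ is necessary in the second assertion, since $g_k(k+1)=2$ and $r_k(k+1,3;n)=2^{\Theta(n^{k-2}\log n)}$.

For $k=3$ the same argument gives a partial result. Let $T(s)$ be the maximum number of cyclic triangles in an $s$-vertex tournament. It is known that $T(s)=g_3(s)$ exactly when $s$ is a power of $3$, or a sum or difference of two powers of $3$~\cite{CFS,AHY}.

\begin{corollary}\label{cor:three}
For every fixed $s\ge4$, we have $r_3(s,T(s)+1;n)\ge2^{\Omega(n\log n)}$. If $T(s)=g_3(s)$, then $r_3(s,g_3(s)+1;n)=2^{\Theta(n\log n)}$.
\end{corollary}

Our second result settles Problem~\ref{pbm}.

\begin{theorem}\label{thm:tower}
For all fixed $k$ and $t$ with $3\le t\le k-2$,
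\[
r_k(k+1,t;n)=\twr_{t-1}\bigl(\Theta(n^{k-t+1}\log n)\bigr).
\]
\end{theorem}

The new cases of Theorem~\ref{thm:tower} are those with $t\ge4$ and $k-t$ odd. For example, it gives $\log\log r_7(8,4;n)=\Theta(n^4\log n)$, where the previous lower bound was $\Omega(n^2\log n)$. The proof rests on a stepping-up lemma that loses only a constant factor in $n$, whatever the parity of the uniformity.

Section~\ref{sec:prelim} states the results that we quote and outlines the proofs. Section~\ref{sec:palette} contains the palette construction and proves Theorem~\ref{thm:transition} and Corollary~\ref{cor:three}. Section~\ref{sec:step} proves the stepping-up lemma and Theorem~\ref{thm:tower}. Section~\ref{sec:conclusion} lists the cases that we do not settle.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$, and $\binom Xd$ for the family of $d$-subsets of $X$. Implicit constants may depend on all fixed parameters. For a hypergraph $\Gamma$, let $v(\Gamma)$ and $e(\Gamma)$ be its numbers of vertices and edges, and let $\Delta_2(\Gamma)$ be the largest number of edges containing two given vertices. For a $k$-graph $F$, let $r(F,n)$ be the least $N$ such that every $N$-vertex $k$-graph contains a copy of $F$ or an independent set of size $n$.

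Apart from \eqref{eq:upper}, we quote three results. The first is the container theorem of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}. The form below follows from \cite[Corollary~3.6]{ST} by bounding every codegree by $\Delta_2$.

\begin{lemma}[Hypergraph containers]\label{lem:containers}
For each $h\ge2$ there are $c_h,C_h,\tau_h>0$ such that the following holds. Let $\Gamma$ be an $h$-graph of average degree $D>0$, let $0<\varepsilon<1/2$ and $0<\tau\le\tau_h$, and suppose that
\[
\Delta_2(\Gamma)\le c_h\,\varepsilon D\tau^{h-1}.
\]
Then there is a family $\mathcal C$ of subsets of $V(\Gamma)$ such that every independent set lies in a member of $\mathcal C$, every member of $\mathcal C$ spans at most $\varepsilon e(\Gamma)$ edges, and
\[
\log|\mathcal C|\le C_h\log(1/\varepsilon)\,v(\Gamma)\,\tau\log(1/\tau).
\]
\end{lemma}

The second is an inducibility theorem. A \emph{colored tournament} is a tournament whose arcs have colors from $\binom{[k]}2$. Let $R$ be a tournament on $[k]$ in which the arc between $a$ and $b$ has color $\{a,b\}$. Let $I(s;R)$ be the maximum number of $k$-sets inducing a copy of $R$, with its orientations and colors, in a colored tournament on $s$ vertices.

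\begin{lemma}[Mubayi and Razborov~\cite{MR}]\label{lem:MR}
For $s>k\ge4$ and every such $R$, we have $I(s;R)=g_k(s)$. Also, for $s\ge k\ge3$, the maximum in \eqref{eq:g} is attained when the $s_i$ differ by at most one.
\end{lemma}

The third concerns the \emph{half-graph} $B^{(k)}$. It has vertices $u_1,\dots,u_{k-1},w_1,\dots,w_{k-1}$ and the $k$ edges
\[
\{u_1,\dots,u_{k-1},w_j\}\quad(1\le j\le k-1),\qquad \{u_1,w_1,\dots,w_{k-1}\}.
\]

\begin{lemma}[Mubayi and Suk~\cite{MS18}]\label{lem:half}
For fixed $k\ge3$, we have $r(B^{(k)},n)\le 2^{O(n\log n)}$.
\end{lemma}

\noindent\emph{Overview of the proofs.}
We color the $d$-subsets of an ordered set at random, and take a $k$-set as an edge when the colors on it form a pattern from a fixed palette. The palette has polynomially many colors, and it contains a pattern inside every product of large sets. As in~\cite{LN}, this saves a logarithmic factor in the exponent. The palette also has no short cycles, a device used for $3$-graphs by Conlon, Fox, Gunby, He, Mubayi, Suk and Verstra\"ete~\cite{CFG}. The patterns appearing on any $s$ vertices therefore form a forest. The additional observation is that, for $d=2$, this forest can be folded onto a single rainbow tournament, so that Lemma~\ref{lem:MR} bounds the number of edges.

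Monotone stepping-up on its own leaves large independent sets; the bound in~\cite{LN} is exponential in the length of the longest monotone chain. Mubayi and Suk~\cite{MS20} dealt with such sets by adding zigzag edges. We view a set of binary strings as a binary tree, and add those $k$-sets in which every proper subtree with more than one leaf has an even number of leaves. For even $k$ these sets are zigzags, while for odd $k$ the rule also forces the unpaired leaf to hang from the root. Any $k+1$ points contain at most three such sets, and avoiding them reduces the exponential bound to a linear one.

\section{The exponential bounds}\label{sec:palette}

Fix integers $2\le d<k$ and $L\ge3$, and put $h=\binom kd$.

\subsection{The auxiliary palette}

A \emph{pattern} is an injective map from $\binom{[k]}d$ to a set of colors. A \emph{cycle of length $j\ge2$} consists of distinct patterns $P_1,\dots,P_j$ and distinct colors $c_1,\dots,c_j$ such that $c_i$ is used by both $P_i$ and $P_{i+1}$, with indices modulo $j$. The next lemma is proved by the usual alteration argument, as in~\cite{CFG,LN}.

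\begin{lemma}\label{lem:palette}
Let $\lambda=1/(4Lh)$. For all sufficiently large $q$ there is a family $\mathcal P$ of patterns with colors in $[q]$ such that
\begin{enumerate}
\item[(i)] $\mathcal P$ has no cycle of length at most $L$;
\item[(ii)] whenever sets $U_I\subseteq[q]$, $I\in\binom{[k]}d$, all have size at least $q^{1-\lambda}$, some $P\in\mathcal P$ satisfies $P(I)\in U_I$ for every $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Select each pattern with colors in $[2q]$ independently with probability $p=q^{-(h-1)+1/(2L)}$. The patterns in a cycle of length $j$ use at most $j(h-1)$ colors in total. The expected number of cycles of length at most $L$ is therefore
\[
O\Bigl(\sum_{j=2}^Lq^{j(h-1)}p^j\Bigr)=O(q^{1/2}),
\]
and with probability $1-o(1)$ there are fewer than $q$ of them.

Given sets $U_I\subseteq[2q]$ of size at least $q^{1-\lambda}$, at least $(q^{1-\lambda}-h)^h\ge q^{h-h\lambda}/2$ patterns satisfy $P(I)\in U_I$ for all $I$. The probability that none is selected is at most $\exp(-q^{1+1/(4L)}/2)$. There are at most $2^{2qh}$ choices for the sets, so with probability $1-o(1)$ every choice admits a selected pattern.

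Fix an outcome with both properties. Delete exactly $q$ colors, including one from each short cycle, together with all patterns that use them. Rename the remaining colors $1,\dots,q$.
\end{proof}

\subsection{The random construction}

Let $n$ be large, put $q=\lfloor n^{1/(4h)}\rfloor$, and take $\mathcal P$ from Lemma~\ref{lem:palette}. For a $k$-set $e=\{v_1<\dots<v_k\}$ of integers and $I\in\binom{[k]}d$, write $e_I=\{v_i:i\in I\}$. A coloring $\chi:\binom{[N]}d\to[q]$ defines a $k$-graph $G_\chi$ on $[N]$ by
\[
e\in E(G_\chi)\quad\Longleftrightarrow\quad\text{the map }I\mapsto\chi(e_I)\text{ belongs to }\mathcal P .
\]
We call this map the pattern of the edge $e$. The following two claims hold for every $\chi$.

\begin{claim}\label{cl:fold}
If $d=2$ and $L\ge\binom sk$, then every $s$ vertices of $G_\chi$ span at most $I(s;R)$ edges, for every $R$ as in Section~\ref{sec:prelim}.
\end{claim}

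\begin{proof}
Let $S$ be an $s$-set, and let $\mathcal Q$ be the set of patterns of the edges inside $S$. Since $|\mathcal Q|\le L$, the bipartite incidence graph between $\mathcal Q$ and the colors it uses is a forest. Root each component at a pattern, and list the patterns in nondecreasing order of distance from their roots. Each pattern then shares at most one color with the earlier patterns taken together, namely its parent in the forest.

We assign a permutation $\pi_P$ of $[k]$ to each $P\in\mathcal Q$, and an ordered pair $\ell(c)$ of distinct elements of $[k]$ to each color $c$ used in $\mathcal Q$, so that
\begin{equation}\label{eq:fold}
\ell\bigl(P(\{i,j\})\bigr)=\bigl(\pi_P(i),\pi_P(j)\bigr)\qquad\text{for all }P\in\mathcal Q\text{ and }i<j.
\end{equation}
Go through the patterns in the order above. When $P$ is reached, at most one of its colors has a label. This prescribes at most two values of $\pi_P$, and they are distinct, so a suitable permutation exists. Label the other colors of $P$ by \eqref{eq:fold}. No conflict arises, because $P$ is injective.

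Now define a colored tournament on $S$. Suppose that $u<v$ and $\ell(\chi(\{u,v\}))=(a,b)$. Give the pair $\{u,v\}$ the color $\{a,b\}$, and direct it from $u$ to $v$ if $a\to b$ in $R$, and from $v$ to $u$ otherwise. Treat the pairs whose color has no label arbitrarily. If $\{v_1<\dots<v_k\}\subseteq S$ is an edge with pattern $P$, then \eqref{eq:fold} shows that $v_i\mapsto\pi_P(i)$ is an isomorphism onto $R$. Hence $S$ spans at most $I(s;R)$ edges.
\end{proof}

\begin{claim}\label{cl:three}
If $d=k-1$, then every $k+1$ vertices of $G_\chi$ span at most two edges.
\end{claim}

\begin{proof}
Let $S=\{v_1<\dots<v_{k+1}\}$ and $e_i=S\setminus\{v_i\}$. Suppose that $e_a,e_b,e_c$ are edges, where $a<b<c$. Any two of the $(k-1)$-sets $e_a\cap e_b$, $e_b\cap e_c$, $e_a\cap e_c$ lie in a common edge, so their three colors are distinct. If the three edges had distinct patterns, we would obtain a cycle of length $3$. If exactly two patterns coincided, we would obtain a cycle of length $2$. So all three edges have the same pattern $P$.

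The vertex $v_c$ has position $c-1$ in $e_a$, and $v_a$ has position $a$ in $e_c$. Thus
\[
P([k]\setminus\{c-1\})=\chi(e_a\cap e_c)=P([k]\setminus\{a\}).
\]
Injectivity gives $a=c-1$, contrary to $a<b<c$.
\end{proof}

\subsection{Counting edge-free local colorings}

The next lemma adapts the counting argument of~\cite{LN}. A partite version appears in~\cite{MP}.

\begin{lemma}\label{lem:count}
There are $N\ge2^{\Omega(n^{d-1}\log n)}$ and $\chi:\binom{[N]}d\to[q]$ such that $G_\chi$ has no independent set of size $n$.
\end{lemma}

\begin{proof}
Put $m=\binom nd$. Call a coloring $\varphi:\binom{[n]}d\to[q]$ \emph{bad} if $G_\varphi$ has no edge. Let $\Gamma$ be the $h$-graph on $\binom{[n]}d\times[q]$ with edges
\[
\bigl\{(e_I,P(I)):I\in\tbinom{[k]}d\bigr\},\qquad e\in\tbinom{[n]}k,\quad P\in\mathcal P.
\]
A coloring $\varphi$ is bad exactly when the set of all pairs $(x,\varphi(x))$ is independent in $\Gamma$.

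\medskip
\textbf{Step 1: Containers.}
We have $v(\Gamma)=mq$ and $\binom nk\le e(\Gamma)\le\binom nkq^h$, so the average degree satisfies $D=\Omega(n^{k-d}/q)$. Two vertices in a common edge of $\Gamma$ involve distinct $d$-sets, whose union has at least $d+1$ points. Hence $\Delta_2(\Gamma)\le n^{k-d-1}q^h$. With $\varepsilon=q^{-h}/2$ and $\tau=q^{-2}$,
\[
\frac{\Delta_2(\Gamma)}{\varepsilon D\tau^{h-1}}=O\Bigl(\frac{q^{4h-1}}n\Bigr)=o(1).
\]
Lemma~\ref{lem:containers} gives a family $\mathcal C$ of containers, each spanning at most $\frac12\binom nk$ edges, with
\[
\log|\mathcal C|=O\bigl(mq^{-1}\log^2q\bigr)=o(m).
\]

\textbf{Step 2: Short lists.}
Fix $C\in\mathcal C$. Call $x\in\binom{[n]}d$ \emph{short} if fewer than $q^{1-\lambda}$ colors $c$ satisfy $(x,c)\in C$. By Lemma~\ref{lem:palette}(ii), each $k$-set with no short subset gives an edge of $\Gamma$ inside $C$, and different $k$-sets give different edges. So at least half of the $k$-sets contain a short set. Each $d$-set lies in a fraction $h/m$ of the $k$-sets, so at least $m/(2h)$ of the $d$-sets are short. It follows that $C$ accounts for at most $q^{m-\lambda m/(2h)}$ colorings. Summing over $\mathcal C$, the number of bad colorings is at most $q^{(1-\eta)m}$ for large $n$, where $\eta=\lambda/(4h)$.

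\medskip
\textbf{Step 3: The union bound.}
Let $N=\lfloor q^{\eta m/(2n)}\rfloor$, and choose $\chi$ uniformly at random. A given $n$-set is independent in $G_\chi$ with probability at most $q^{-\eta m}$. The expected number of independent $n$-sets is therefore at most $N^nq^{-\eta m}<1$. Finally, $\log N=\Omega(n^{d-1}\log n)$.
\end{proof}

Taking $d=k-1$ and $L=3$, Claim~\ref{cl:three} and Lemma~\ref{lem:count} recover the bound of~\cite{MP},
\begin{equation}\label{eq:base}
r_k(k+1,3;n)\ge2^{\Omega(n^{k-2}\log n)}\qquad(k\ge3).
\end{equation}
This will be the base case in Section~\ref{sec:step}.

\subsection{The matching upper bound}

To \emph{substitute} a $k$-graph $F'$ for a vertex $v$ of a $k$-graph $F$, replace $v$ by a copy of $F'$, and replace each edge $e\ni v$ by all the edges $(e\setminus\{v\})\cup\{v'\}$ with $v'\in V(F')$. Call $F$ \emph{cheap} if $r(F,n)\le2^{O(n\log n)}$. The following lemma uses the substitution argument of Alon, Pach and Solymosi~\cite{APS}.

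\begin{lemma}\label{lem:subst}
Substituting a cheap $k$-graph for a vertex of a cheap $k$-graph gives a cheap $k$-graph.
\end{lemma}

\begin{proof}
Let $f=v(F)$, $M=r(F,n)$ and $N=M^f\,r(F',n)$. Let $H$ be an $N$-vertex $k$-graph with no independent $n$-set. Every $M$ vertices of $H$ contain a copy of $F$, so $F$ has at least $\binom Nf/\binom Mf\ge(N/M)^f$ embeddings in $H$. At least $N/M^f=r(F',n)$ of them agree outside $v$. The images of $v$ under these embeddings contain a copy of $F'$, and this completes the required $k$-graph.
\end{proof}

\begin{lemma}\label{lem:upper}
If $k\ge3$ and $s\ge(k-1)^2$, then $r_k(s,g_k(s)+1;n)\le2^{O(n\log n)}$.
\end{lemma}

\begin{proof}
It suffices to find a cheap $k$-graph with $s$ vertices and more than $g_k(s)$ edges. Edgeless $k$-graphs and the single edge are cheap. By \eqref{eq:g} and Lemma~\ref{lem:subst}, for every $a\ge1$ there is a cheap $k$-graph $J_a$ with $a$ vertices and $g_k(a)$ edges. Disjoint unions of cheap $k$-graphs are also cheap, since they arise by substitution into an edgeless $k$-graph.

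Let $s_1\le\dots\le s_k$ be the balanced partition of $s$, which attains the maximum in \eqref{eq:g}, and put $a=s_k$. Since $s>k(k-2)$, we have $a\ge k-1$. Also $s_1\ge a-1$. We choose cheap $k$-graphs $W_1,\dots,W_{k-1}$, with $a$ vertices in total, such that
\begin{equation}\label{eq:gain}
s_1\prod_{j=1}^{k-1}v(W_j)+\sum_{j=1}^{k-1}e(W_j)>g_k(a).
\end{equation}
If $a=k-1$, let each $W_j$ be a single vertex; then $g_k(a)=0$ and \eqref{eq:gain} holds. If $a\ge k$, let $a_1,\dots,a_k$ attain the maximum defining $g_k(a)$. Put $W_j=J_{a_j}$ for $j\le k-2$, and let $W_{k-1}$ be the disjoint union of $J_{a_{k-1}}$ and $J_{a_k}$. As $s_1\ge a-1\ge a_k$, we have $s_1(a_{k-1}+a_k)>a_{k-1}a_k$, and \eqref{eq:gain} follows.

In $B^{(k)}$, substitute $J_{s_i}$ for $u_i$ and $W_j$ for $w_j$, for all $i,j\le k-1$. The result has $s$ vertices and is cheap by Lemmas~\ref{lem:half} and~\ref{lem:subst}. By \eqref{eq:gain}, its number of edges is
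\[
s_1\cdots s_{k-1}a+\sum_{i=1}^{k-1}g_k(s_i)+s_1\prod_{j=1}^{k-1}v(W_j)+\sum_{j=1}^{k-1}e(W_j)>g_k(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transition} and Corollary~\ref{cor:three}]
Apply Lemma~\ref{lem:count} with $d=2$ and $L=\binom sk$. We obtain a $k$-graph on $2^{\Omega(n\log n)}$ vertices with no independent $n$-set. By Claim~\ref{cl:fold}, every $s$ of its vertices span at most $I(s;R)$ edges. For $k\ge4$, this number is $g_k(s)$ by Lemma~\ref{lem:MR}. For $k=3$, take $R$ to be a cyclic triangle, so that $I(s;R)\le T(s)$. This proves the lower bounds, and Lemma~\ref{lem:upper} gives the upper bounds.
\end{proof}

\section{The tower-type bounds}\label{sec:step}

\subsection{Binary sequences and even sets}

Order $\{0,1\}^N$ by the value $\sum_ix_i2^{i-1}$. For $x\ne y$, let $\delta(x,y)$ be the largest coordinate in which $x$ and $y$ differ. As usual, if $x<y<z$, then
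\begin{equation}\label{eq:delta}
\delta(x,y)\ne\delta(y,z)\qquad\text{and}\qquad\delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}.
\end{equation}
The \emph{$\delta$-sequence} of $\{x_1<\dots<x_m\}$ is $(\delta(x_i,x_{i+1}))_{i<m}$. A set is \emph{increasing} or \emph{decreasing} if its $\delta$-sequence is strictly so, and \emph{monotone} in either case.

A \emph{cube} consists of all strings with prescribed entries in coordinates $j+1,\dots,N$, for some $0\le j\le N$. A \emph{cluster} of a set $X$ is a nonempty intersection of $X$ with a cube. We use the following immediate facts.
\begin{itemize}
\item Two clusters of $X$ are nested or disjoint. The clusters of $Y\subseteq X$ are the nonempty intersections of $Y$ with clusters of $X$.
\item Let $Z$ be a cluster with $|Z|\ge2$, and let $\delta(Z)$ be the largest coordinate that is not constant on $Z$. This coordinate splits $Z$ into two clusters, its lower and upper \emph{halves}. Every cluster properly contained in $Z$ lies in one of the halves.
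\item A nonempty set $X$ has exactly $|X|-1$ clusters of size at least two. Each of them contains a cluster of size exactly two, which we call a \emph{cherry}.
\end{itemize}

Call $X$ an \emph{even set} if every cluster $Z$ of $X$ with $1<|Z|<|X|$ has even size. The size of $X$ itself may be odd.

\begin{lemma}\label{lem:even}
Let $k\ge5$. A set $X$ of size $k+1$ contains at most three even sets of size $k$.
\end{lemma}

\begin{proof}
Call $z\in X$ \emph{removable} if $X\setminus\{z\}$ is an even set. Call a cluster of $X$ \emph{medium} if its size lies between $3$ and $k-1$.

Suppose first that some medium cluster has odd size, and let $Z$ be a minimal one. Every removable point lies in $Z$, since otherwise $Z$ would survive as a forbidden cluster. One half of $Z$ has odd size, so by minimality it is a single point $x$. The other half $Z'$ has even size. If some $z\in Z'$ is removable, then the odd cluster $Z'\setminus\{z\}$ must be a single point, and so $|Z|=3$. Thus either $|Z|=3$, or no point other than $x$ is removable.

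Suppose now that all medium clusters have even size. Deleting a point from such a cluster leaves an odd cluster of size between $3$ and $k-2$. Hence no removable point lies in a medium cluster, and it suffices to show that the medium clusters cover all but at most three points. If both halves of $X$ have size at least $3$, then both are medium. If one half has size $2$, then the other is medium. If one half is a single point, then the other half $Y$ has size $k\ge5$. The larger half of $Y$ is then medium, and the smaller half is either medium or has at most two points.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $k\ge6$. A set of size $k+1$ cannot contain both an even $k$-set and a monotone $k$-set.
\end{lemma}

\begin{proof}
Let $E$ be an even $k$-set. A proper cluster of $E$ of size at least $4$ has even size, and its halves cannot both be single points, so both halves have even size. By induction, every proper cluster of size at least two is a union of cherries. At most one half of $E$ is a single point. Therefore $E$ has $\lfloor k/2\rfloor\ge3$ disjoint cherries.

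Any other $k$-subset of the same $(k+1)$-set omits only one point of $E$, so it contains two of these cherries. They form four points $x<x'<y<y'$ with $\delta(x,x')<\delta(x',y)>\delta(y,y')$. By \eqref{eq:delta}, every subset of a monotone set is monotone. So the other $k$-set is not monotone.
\end{proof}

The next lemma replaces the Pascal-type bound of~\cite{LN} by a linear one.

\begin{lemma}\label{lem:linear}
Let $k\ge4$ and $n\ge1$. Every $A\subseteq\{0,1\}^N$ with $|A|\ge2kn$ contains an even $k$-set or a monotone $(n+1)$-set.
\end{lemma}

\begin{proof}
Suppose first that $A$ has at least $k$ cherries. Choose $\lfloor k/2\rfloor$ of them in the same half of $A$, and let $W$ be their union. A cluster of $A$ with at least two points contains every cherry that it meets. Hence every cluster of $W$ with at least two points has even size. If $k$ is even, then $W$ is an even $k$-set. If $k$ is odd, add a point $x$ from the other half of $A$. The halves of $W\cup\{x\}$ are $W$ and $\{x\}$, so this is an even $k$-set.

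Suppose now that $A$ has at most $k-1$ cherries. It has $|A|-1>(k-1)(2n-2)$ clusters of size at least two, so some cherry is contained in at least $2n-1$ of them. Let $y_0$ be a point of this cherry. There are $n$ of these clusters, $Z_1\subset\dots\subset Z_n$, such that $y_0$ lies either in all their lower halves or in all their upper halves. Choose $y_i$ in the half of $Z_i$ that does not contain $y_0$. Then $y_0,y_1,\dots,y_n$ are in increasing or decreasing order, and $\delta(y_{i-1},y_i)=\delta(Z_i)$ is strictly increasing in $i$. These points form a monotone $(n+1)$-set.
\end{proof}

\subsection{The stepping-up construction}

\begin{lemma}\label{lem:step}
Let $k\ge6$, $4\le t\le k+1$ and $n\ge k$. Then
\[
r_k(k+1,t;2kn)>2^{\,r_{k-1}(k,t-1;n)-1}.
\]
\end{lemma}

\begin{proof}
Put $N=r_{k-1}(k,t-1;n)-1$. Let $G$ be a $(k-1)$-graph on $[N]$ in which every $k$ vertices span at most $t-2$ edges and every $n$ vertices span at least one edge. Define a $k$-graph $H$ on $\{0,1\}^N$ whose edges are
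\begin{enumerate}
\item[(a)] the monotone $k$-sets whose $\delta$-sequences, viewed as sets, are edges of $G$;
\item[(b)] all even $k$-sets.
\end{enumerate}

We first show that each set $X=\{x_1<\dots<x_{k+1}\}$ spans at most $t-1$ edges. If $X$ contains an edge of type (b), then it contains no edge of type (a) by Lemma~\ref{lem:separate}. By Lemma~\ref{lem:even}, it then spans at most $3\le t-1$ edges. So assume that all edges in $X$ have type (a).

Let $(\delta_1,\dots,\delta_k)$ be the $\delta$-sequence of $X$. By \eqref{eq:delta}, deleting a point removes one term of this sequence. Deleting $x_1$ removes $\delta_1$, deleting $x_{k+1}$ removes $\delta_k$, and deleting any other $x_j$ removes the smaller of $\delta_{j-1}$ and $\delta_j$.

If $X$ is monotone, then the $\delta_i$ are distinct. The smallest term is removed by two of the $k+1$ deletions, and every other term by exactly one. Thus $X$ spans at most one more edge in $H$ than $\{\delta_1,\dots,\delta_k\}$ spans in $G$, and so it spans at most $t-1$ edges.

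If $X$ is not monotone, then $\delta_i>\delta_{i+1}$ for some $i$. A deletion that leaves an increasing set must remove one of these two terms, so the deleted point is $x_i$, $x_{i+1}$ or $x_{i+2}$. Hence $X$ has at most three increasing $k$-subsets. In the same way, it has at most three decreasing $k$-subsets. The two kinds cannot both occur, since their $\delta$-sequences would share at least $k-2\ge2$ terms. So $X$ again spans at most $3\le t-1$ edges.

It remains to show that every set $A$ of $2kn$ vertices contains an edge. By Lemma~\ref{lem:linear}, either $A$ contains an edge of type (b), or it contains a monotone set $\{y_0<\dots<y_n\}$. In the second case, the $n$ numbers $\gamma_i=\delta(y_{i-1},y_i)$ are distinct. Hence $\{\gamma_{i_1},\dots,\gamma_{i_{k-1}}\}\in E(G)$ for some $i_1<\dots<i_{k-1}$. Take
\[
\{y_0,y_{i_1},\dots,y_{i_{k-1}}\}\qquad\text{or}\qquad\{y_{i_1-1},\dots,y_{i_{k-1}-1},y_n\},
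\]
according as the $\gamma_i$ increase or decrease. By \eqref{eq:delta}, this set has $\delta$-sequence $(\gamma_{i_1},\dots,\gamma_{i_{k-1}})$, so it is an edge of type (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
The upper bound is \eqref{eq:upper}. For the lower bound, fix $j=k-t\ge2$ and use induction on $t$. When $t=3$, the bound \eqref{eq:base} reads
\[
r_k(k+1,3;n)\ge\twr_2\bigl(\Omega(n^{j+1}\log n)\bigr).
\]
When $t\ge4$, we have $k=t+j\ge6$. Put $n'=\lfloor n/(2k)\rfloor$. Lemma~\ref{lem:step} and the induction hypothesis give, for large $n$,
\[
r_k(k+1,t;n)>2^{\,r_{k-1}(k,t-1;n')-1}\ge\twr_{t-1}\bigl(\Omega(n^{j+1}\log n)\bigr).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:tower} does not cover $t=k-1$ or $t=k$. For $t=k-1$, the tower height was determined by Mubayi, Suk and Zhu~\cite{MSZ}. By Lemma~\ref{lem:step}, the single estimate
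\[
r_5(6,4;n)\ge\twr_3\bigl(\Omega(n^2\log n)\bigr)
\]
would show that \eqref{eq:upper} is sharp for $t=k-1$ and every $k\ge5$. Our construction does not prove this estimate, because an even $5$-set has only two cherries and Lemma~\ref{lem:separate} fails. For $t=k$, as far as we know, even the tower height is open.

For the first transition, Theorem~\ref{thm:transition} leaves the order of the exponent undetermined when $k+2\le s<(k-1)^2$. For $k=3$, Ascoli, He and Yu~\cite[Conjecture~6.1]{AHY} conjectured that $r_3(s,g_3(s)+1;n)\ge2^{\Omega(n)}$ for all $s\ge4$. We have not proved this for general $s$. The missing ingredient is the following analogue of Lemma~\ref{lem:MR}.

\begin{problem}\label{pbm:triangle}
Let $R$ be a cyclic triangle whose three arcs have distinct colors. Is $I(s;R)=g_3(s)$ for every $s\ge4$?
\end{problem}

By Claim~\ref{cl:fold} and Lemmas~\ref{lem:count} and~\ref{lem:upper}, a positive answer would give $r_3(s,g_3(s)+1;n)=2^{\Theta(n\log n)}$ for all $s\ge4$.

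\end{document}
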